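\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\title{Factorial digits and a question of Ruzsa on sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sumsets; upper and lower asymptotic densities; factorial number system.}
\subjclass[2020]{Primary 11B13; Secondary 11B05, 11A63.}

\begin{document}

\begin{abstract}
Given an integer $r\ge 2$ and a real $\delta\in(0,1)$, we write down a set
$A\subseteq\mathbb N$ of asymptotic density $\delta^r$ such that $A+A$ has upper
asymptotic density $1$ and lower asymptotic density at most $r(2\delta)^{r-1}$.
This gives a short proof of the theorem with which Leonetti answered a question
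of Ruzsa.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $\mathbb N$ be the set of nonnegative integers; all intervals $[x,y)$ below
are intervals of integers. Given $A\subseteq\mathbb N$, we write
$A+A:=\{a+b: a,b\in A\}$ and
$$
\mathsf d_\star(A):=\liminf_{N\to\infty}\frac{|A\cap[0,N)|}{N},
\qquad
\mathsf d^\star(A):=\limsup_{N\to\infty}\frac{|A\cap[0,N)|}{N}.
$$
The sets for which these two numbers agree form a family $\mathcal D$, and for
$A\in\mathcal D$ that number is the asymptotic density $\mathsf d(A)$.

The sumset of a member of $\mathcal D$ may lie outside $\mathcal D$: in an
example of Hegyv\'ari, Hennecart, and Pach \cite[Proposition 2.2]{HHP}, the set
$A$ has density $3/7$, while the lower and upper densities of $A+A$ are $6/7$
and $1$. The same authors recorded a question of Ruzsa on how wide such a gap
can be \cite[Section 2]{HHP}:

\begin{question}\label{q:ruzsa}
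Can one find $\nu\in(0,1)$ and $c>0$ so that every $A\in\mathcal D$ satisfies
\begin{equation}\label{eq:ruzsa}
\mathsf d_\star(A+A)\ge c\,\mathsf d^\star(A+A)^{1-\nu}\,\mathsf d(A)^{\nu}\,?
\end{equation}
\end{question}

According to \cite{HHP}, unpublished work of Ruzsa excludes all $\nu<1/2$.
Recently, Leonetti \cite{Leo} excluded every $\nu$. His main result
\cite[Theorem 1.2]{Leo} is the following statement for $\delta<1/4$, with the
larger bound $(r+1)(2\delta)^{r-1}$ in the last inequality.

\begin{thm}\label{thm:main}
For every integer $r\ge2$ and every real $\delta\in(0,1)$, some
$A\in\mathcal D$ satisfies
$$
\mathsf d(A)=\delta^r,\qquad
\mathsf d^\star(A+A)=1,\qquad\text{and}\qquad
\mathsf d_\star(A+A)\le r(2\delta)^{r-1}.
$$
\end{thm}

Our aim is to give a simple proof, in which $A$ is defined by a formula.
Between $\delta k!$ and $\delta(k+1)!$ we keep the integers whose factorial
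digits in positions $k-r,\ldots,k-1$ are small, and when $k$ is a square we add
one short interval.

The mechanism behind the bound on $\mathsf d_\star(A+A)$ is due to Leonetti
\cite{Leo}: one imposes $r$ conditions, each of which holds automatically for
small integers, and replaces them one at a time, so that a sum loses at most one
of them. In \cite{Leo} this is done in rounds, with two families of primes
chosen anew in each round, and the rounds are separated by pieces built from
random additive bases of cyclic groups. Here a single sliding window of digits
takes the place of the primes and of the recursive choice of parameters, and the
short intervals take the place of the random pieces. The device of filling a
sumset by adding an interval to a set with bounded gaps appears in the proof of
\cite[Proposition 2.1]{HHP}.

As in \cite[Corollary 1.3]{Leo}, the theorem settles Question \ref{q:ruzsa}:

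\begin{cor}\label{cor:ruzsa}
Whatever $\nu\in(0,1)$ and $c>0$ are, inequality \eqref{eq:ruzsa} fails for some
$A\in\mathcal D$.
\end{cor}

Section \ref{sec:prelim} recalls two facts about digits, and Section
\ref{sec:proofs} contains the proofs.

\section{Preliminary results}\label{sec:prelim}

For $n\in\mathbb N$ and $j\ge1$, let $c_j(n)\in\{0,\ldots,j-1\}$ be the
remainder of $\lfloor n/(j-1)!\rfloor$ upon division by $j$. These are the
digits of $n=\sum_{j\ge1}c_j(n)(j-1)!$ in the classical factorial number system,
see e.g. \cite[Section 4.1]{Knuth}. We only need that a carry is at most $1$ and
that distinct digits are independent.

\begin{lem}\label{lem:digits}
The following hold.
\begin{enumerate}
\item[\textup{(i)}] $c_j(a+b)\le c_j(a)+c_j(b)+1$ for all $a,b\in\mathbb N$ and
$j\ge 1$.
\item[\textup{(ii)}] Let $W\subseteq\{1,\ldots,m\}$, and let
$D_j\subseteq\{0,\ldots,j-1\}$ for $j\in W$. Then the set
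$S:=\{n\in\mathbb N: c_j(n)\in D_j\text{ for all }j\in W\}$ has density
$\prod_{j\in W}|D_j|/j$, and every finite interval $I\subseteq\mathbb N$ satisfies
$$
\bigl||S\cap I|-\mathsf d(S)|I|\bigr|\le m!.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\lfloor u+v\rfloor-\lfloor u\rfloor-\lfloor v\rfloor\in\{0,1\}$ for
all reals $u,v$, the digit $c_j(a+b)$ is the remainder modulo $j$ of either
$c_j(a)+c_j(b)$ or $c_j(a)+c_j(b)+1$.

(ii) The vector $(c_1(n),\ldots,c_m(n))$ depends only on $n$ modulo $m!$, and it
takes each of its $m!$ possible values once on $[0,m!)$. So $S$ has period $m!$
and the stated density. For the estimate, cut $I$ into full periods and fewer
than $m!$ remaining integers.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We define $A$ and then check the three claims in turn.

\medskip

\textbf{Construction of $A$.}
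Put $x_k:=\lceil\delta k!\rceil$ and $I_k:=[x_k,x_{k+1})$, and note that
\begin{equation}\label{eq:growth}
x_k=o(x_{k+1})\quad\text{ and }\quad (k-1)!=o(x_k)\qquad\text{as }k\to\infty.
\end{equation}
Say that the $j$th digit of $n$ is \emph{small} if $c_j(n)<\delta j$. For $k>r$,
let $P_k$ be the set of all $n\in\mathbb N$ whose digits are small in every
position of the window
$$
W_k:=\{k-r,\ldots,k-1\}.
$$
Let $J_k:=[x_k,x_k+(k-1)!)$ if $k$ is a square, and $J_k:=\emptyset$ otherwise.
Our set is
$$
A:=\bigcup_{k>r}\bigl((P_k\cup J_k)\cap I_k\bigr).
$$

\medskip

\textbf{Density of $A$.}
By Lemma \ref{lem:digits}(ii), we have
$\mathsf d(P_k)=\prod_{j\in W_k}\lceil\delta j\rceil/j$, which tends to
$\delta^r$. By the same lemma and $|J_k|\le(k-1)!$, the size of $A\cap I$ is
within $2(k-1)!$ of $\mathsf d(P_k)|I|$ for every interval $I\subseteq I_k$.
Given a large $N\in I_k$, split $[0,N)$ into $[0,x_{k-1})$, $I_{k-1}$, and
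$[x_k,N)$. Then \eqref{eq:growth} gives
\begin{align*}
|A\cap[0,N)|
&=\mathsf d(P_{k-1})(x_k-x_{k-1})+\mathsf d(P_k)(N-x_k)
  +O\bigl(x_{k-1}+(k-1)!\bigr)\\
&=\delta^rN+o(N).
\end{align*}
Thus $A\in\mathcal D$ and $\mathsf d(A)=\delta^r$.

\medskip

\textbf{Upper density of $A+A$.}
Let $k$ be a large square, so that $J_k\subseteq I_k$ and hence
$J_k\subseteq A$. Given $n\in[2x_k+(k-1)!,\,x_{k+1})$, take $a\in J_k$ with
$a\equiv n\pmod{(k-1)!}$. Then $n-a$ lies in $I_k$ and is a multiple of $(k-1)!$.
Its digits in $W_k$ are therefore all zero, so $n-a\in A$ and $n\in A+A$. By
\eqref{eq:growth}, the set $A+A$ misses only $o(x_{k+1})$ elements of
$[0,x_{k+1})$ as $k\to\infty$ through the squares. Thus
$\mathsf d^\star(A+A)=1$.

\medskip

\textbf{Lower density of $A+A$.}
Let $k>r$ be one of the infinitely many integers such that none of
$k-r,\ldots,k$ is a square. We claim that
\begin{equation}\label{eq:claim}
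\text{each $a\in A\cap[0,x_{k+1})$ has at most one digit in $W_k$ that is not small.}
\end{equation}
Indeed, let $a\in I_i$, where $r<i\le k$, and let $j\in W_k\setminus\{i\}$.
\begin{itemize}
\item If $j>i$, then $a<x_j$. Hence $a<\delta j!$ and
$c_j(a)\le a/(j-1)!<\delta j$.
\item If $j<i$, then $k-r\le j<i\le k$. Hence $j\in W_i$ and $i$ is not a square,
so $a\in P_i$ and again $c_j(a)<\delta j$.
\end{itemize}
This proves \eqref{eq:claim}.

Now let $n=a+b\in[2x_k,x_{k+1})$, where $a,b\in A$ and $a\le b$. Then
$b\in A\cap I_k\subseteq P_k$, so all the digits of $b$ in $W_k$ are small. By
\eqref{eq:claim} and Lemma \ref{lem:digits}(i), the integer $n$ belongs to one
of the $r$ sets
$$
\bigl\{t\in\mathbb N: c_j(t)<2\delta j+1\text{ for all }j\in W_k\setminus\{i\}\bigr\},
\qquad i\in W_k.
$$
Each of the $r-1$ restricted digits has at most $2\delta j+2$ admissible values,
and $j\ge k-r$. So Lemma \ref{lem:digits}(ii) yields
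$$
|(A+A)\cap[0,x_{k+1})|
\le 2x_k+r\left(2\delta+\frac{2}{k-r}\right)^{r-1}x_{k+1}+r\,(k-1)!.
$$
Dividing by $x_{k+1}$ and letting $k\to\infty$, we get from \eqref{eq:growth}
that $\mathsf d_\star(A+A)\le r(2\delta)^{r-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ruzsa}]
Take an integer $r>1/(1-\nu)$. For the set $A$ of Theorem \ref{thm:main},
inequality \eqref{eq:ruzsa} would give $c\le r2^{r-1}\delta^{r(1-\nu)-1}$, which
is false once $\delta$ is small enough.
\end{proof}

\end{document}
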